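\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Rb}{\overline{\mathbb R^n}}
\newcommand{\oG}{\overline G}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fF}{\mathfrak F}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diag}{diag}

\title{Mappings quasiconformal in the mean:\\ equicontinuity without convexity\\ and the sharp modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ring $Q$-homeomorphisms in $\R^n$, $n\ge2$, under the constraint $\int\Phi(Q)\,dm\le M$, where $\Phi$ is an arbitrary Borel function, not assumed convex or monotone. We give a necessary and sufficient condition for equicontinuity and normality of these families, and we determine their modulus of continuity up to a constant factor. We do the same for constraints on the distribution function of $Q$, with constants depending only on $n$. The results apply to the Sobolev class $W^{1,n}_{loc}$, and those on integral constraints extend to open discrete mappings.
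\end{abstract}

\section{Introduction}

Throughout, $n\ge2$, $dm(x)$ is Lebesgue measure, $|A|$ is the measure of a set $A$, and
\[
\alpha=\frac1{n-1},\qquad n'=\frac n{n-1}=1+\alpha .
\]

A mapping is called quasiconformal in the mean when one of its characteristics $Q$ obeys a bound
\begin{equation}\label{con}
\int_D\Phi(Q(x))\,dm(x)\le M;
\end{equation}
see \cite{IM}, \cite{MRSY} and \cite{RS2} for the history. For a non-decreasing \emph{convex} $\Phi$, Ryazanov and Sevost'yanov \cite[Theorems 4.1 and 5.1]{RS2} proved that the corresponding classes of ring $Q$-homeomorphisms are equicontinuous for all values of their parameters if and only if
\begin{equation}\label{old}
\int_1^\infty\log^+\Phi(t)\,\frac{dt}{t^{n'}}=\infty .
\end{equation}
An equivalent form of \eqref{old} is the divergence of $\int^\infty\tau^{-1}[\Phi^{-1}(\tau)]^{-\alpha}d\tau$, and this integral gives their distortion estimate. Sevost'yanov \cite{Se1}, \cite{Se3} extended the sufficiency to open discrete mappings; convexity is used there too, see \cite[Lemma 2.1]{Se3}. For the outer dilatation and regular Orlicz functions, a modulus of continuity was obtained by Onninen and Zhong \cite{OZ}, and Campbell and Hencl \cite{CH} proved its sharpness for exponentially integrable distortion. In the plane, convexity and the convex envelope of $\Phi$ are known to govern compactness and closure, see \cite{Ry} and \cite{Lo}.

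Here we remove all structural assumptions on $\Phi$ and find the exact order of distortion. The role of $\Phi^{-1}$ is taken by
\begin{equation}\label{k}
k(\tau)=k_\Phi(\tau)=\max\Big\{1,\ \sup_{1\le t<\infty}\Big(t-\frac{\Phi(t)}\tau\Big)\Big\},\qquad 0<\tau<\infty .
\end{equation}
We prove that, for every Borel $\Phi$, the modulus of continuity of the classes in \cite{RS2} is bounded above and below by constant multiples of
\begin{equation}\label{W}
W_\Phi(r)=\exp\Big\{-\frac1n\int_1^{r^{-n}}\frac{d\tau}{\tau\,k^\alpha(\tau)}\Big\}
\end{equation}
(Theorems \ref{suff} and \ref{nec}). Consequently, these classes are equicontinuous if and only if
\begin{equation}\label{new}
\int_1^\infty\log^+\Big(\inf_{t\le s<\infty}\frac{\Phi(s)}s\Big)\frac{dt}{t^{n'}}=\infty .
\end{equation}
The criterion applies to each admissible $M$ separately and at each point. Condition \eqref{old} is not sufficient for general increasing $\Phi$, and the estimate of \cite{RS2} need not be sharp even for convex $\Phi$ (Remarks \ref{ex1} and \ref{ex2}). We also obtain a two-sided estimate and a criterion for arbitrary restrictions in measure on $Q$ (Theorem \ref{ball} and Corollary \ref{meas}). These include the restrictions introduced by David \cite{Da}.

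The upper estimates come from a Young inequality, which replaces the Jensen inequality of \cite{RS2}. For the lower estimates we perturb radial mappings into piecewise affine ones whose inner dilatation has an exactly prescribed distribution.

We now fix the terminology. Let $\Rb=\R^n\cup\{\infty\}$, and let $\Mod\Gamma$ be the conformal modulus of a curve family $\Gamma$. The {\bf inner dilatation} of an invertible matrix $A$ is
\[
K_I(A)=\frac{|\det A|}{\min_{|z|=1}|Az|^n}\ge1 .
\]
We write $K_I(x,f)=K_I(f'(x))$, with the usual values $1$ if $f'(x)=0$ and $\infty$ if $f'(x)\neq0$ is singular.

Let $Q:D\to[0,\infty]$ be measurable. A continuous $f:D\to\Rb$ is a {\bf ring $Q$-mapping at} $x_0\in D\cap\R^n$ if
\[
\Mod f(\Gamma)\le\int_{r_1<|x-x_0|<r_2}Q(x)\,\eta^n(|x-x_0|)\,dm(x)
\]
whenever $0<r_1<r_2<\operatorname{dist}(x_0,\partial D)$, $\eta\ge0$ is measurable and $\int_{r_1}^{r_2}\eta\,dr\ge1$. Here $\Gamma$ is the family of curves that join the two boundary spheres inside the ring. At $x_0=\infty$ the definition is transferred from the origin by the inversion $x\mapsto x/|x|^2$. A {\bf ring $Q$-mapping} has this property at every point of $D$; if it is a homeomorphism, it is a {\bf ring $Q$-homeomorphism}. Every homeomorphism in $W^{1,n}_{loc}$ with $K_I\in L^1_{loc}$ is a ring $Q$-homeomorphism with $Q=K_I(\cdot,f)$, see \cite{MRSY} and \cite[Section 1]{RS2}.

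\section{Preliminaries}

The space $\Rb$ carries the {\bf chordal metric}
\[
h(x,y)=\frac{|x-y|}{\sqrt{1+|x|^2}\sqrt{1+|y|^2}},\qquad h(x,\infty)=\frac1{\sqrt{1+|x|^2}},
\]
and $h(A)\le1$ is the chordal diameter of $A$. Equicontinuity refers to this metric. By the Arzel\`a--Ascoli theorem it is equivalent to normality. We write $\B^n$ for the unit ball, $\Omega_n$ for its volume and $\omega_{n-1}$ for the area of its boundary.

Given $Q$ and $x_0$, let $q(t)$ be the mean of $\max(Q,1)$ over the sphere $|x-x_0|=t$, and put
\[
I(r,\rho)=\int_r^\rho\frac{dt}{t\,q^\alpha(t)} .
\]
A ring $Q$-mapping is also a ring $\max(Q,1)$-mapping. The following estimate is from \cite{RS1}; see also \cite[Theorem 7.3]{MRSY}.

\begin{proposition}\label{dist}
If $f$ is a ring $Q$-homeomorphism of $B(x_0,\rho)$ that omits a set of chordal diameter at least $\Delta>0$, then
\[
h(f(x),f(x_0))\le\frac{a_n}\Delta\,e^{-I(|x-x_0|,\rho)},\qquad 0<|x-x_0|<\rho,
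\]
where $a_n\ge1$ depends only on $n$.
\end{proposition}

For mappings with branching we use a uniform version of an argument from \cite{Se2}.

\begin{proposition}\label{branch}
Let $E\subset\Rb$ be a compact set of positive capacity, and let $\Lambda:(0,\rho)\to\R$ be non-increasing. There is a constant $C$ with the following property. If $f:B(x_0,\rho)\to\Rb\setminus E$ is an open discrete ring $Q$-mapping and $I(r,\rho)\ge\Lambda(r)$ for all $r$, then $h(f(x),f(x_0))\le Ce^{-\Lambda(|x-x_0|)}$ for $0<|x-x_0|<\rho$.
\end{proposition}

\begin{proof}
Since $h\le1$, we may assume that $\Lambda(r)\to\infty$ as $r\to0$. Write $B_r=B(x_0,r)$. We use three known facts about condensers.
\begin{enumerate}
\item[(i)] $\capa(f(B_t),f(\overline{B_r}))\le\omega_{n-1}I(r,t)^{1-n}$ for $r<t<\rho$; see \cite[Section 2]{Se3}.
\item[(ii)] $\capa(\Rb\setminus E,F)\ge\delta(E)>0$ for every continuum $F\subset\Rb\setminus E$ with $h(F)\ge1/2$; see \cite[Lemma III.2.6]{Ri}.
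\item[(iii)] If $F$ is a continuum in an open set $A$ whose complement contains a hemisphere, then $\capa(A,F)\ge\omega_{n-1}(\log(b_n/h(F)))^{1-n}$, where $b_n$ depends only on $n$; see \cite[Section 7]{Vu}.
\end{enumerate}
Note that $I(r,t)\ge\Lambda(r)-\log(\rho/t)$. By (i) and (ii) there is $t<\rho$, independent of $f$, with $h(f(\overline{B_t}))<1/2$. Then $f(B_t)$ omits a hemisphere, so (i) and (iii) give $h(f(\overline{B_r}))\le b_n(\rho/t)e^{-\Lambda(r)}$ for $r<t$. For $r\ge t$ it is enough to take $C\ge e^{\Lambda(t)}$.
\end{proof}

From now on $\Phi:[0,\infty]\to[0,\infty]$ is any Borel function with $\Phi(\infty)=\infty$. The last convention only says that $Q$ is finite a.e. The function $k$ in \eqref{k} is non-decreasing, takes values in $[1,\infty]$, and satisfies the Young inequality
\begin{equation}\label{young}
\max(t,1)\le k(\tau)+\Phi(t)/\tau,\qquad t\in[0,\infty],\ \tau>0 .
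\end{equation}
The letter $G$ always denotes a non-increasing function $(0,1)\to[1,\infty]$, and
\[
\oG(s)=\frac1s\int_0^sG(\sigma)\,d\sigma .
\]
A {\bf step function} takes finitely many values, all of them finite. For $0<r<1$ and $M>0$ put
\[
L_G(r)=\frac1n\int_{r^n}^1\frac{ds}{s\,\oG^{\,\alpha}(s)},\qquad
L_\Phi(r,M)=\frac1n\int_{r^n}^1\frac{ds}{s\,k^\alpha(M/s)}=\frac1n\int_M^{M/r^n}\frac{d\tau}{\tau k^\alpha(\tau)} .
\]
Since $0\le k^{-\alpha}\le1$, we have
\begin{equation}\label{shift}
\big|L_\Phi(r/\rho,M)+\log W_\Phi(r)\big|\le|\log M|+\log(1/\rho),\qquad0<r<\rho\le1 .
\end{equation}
Let $\ell(A)=\int_A ds/s$. For a measurable $v\ge1$ on an interval $J\subset(0,\infty)$, Fubini's theorem gives
\begin{equation}\label{cake}
\int_J\frac{ds}{s\,v^\alpha(s)}=\alpha\int_1^\infty\ell\{s\in J:v(s)\le y\}\,\frac{dy}{y^{n'}} .
\end{equation}

\begin{proposition}\label{equiv}
The following are equivalent:
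\begin{enumerate}
\item[(a)] $W_\Phi(r)\to0$ as $r\to0$;
\item[(b)] condition \eqref{new};
\item[(c)] on $[1,\infty)$ the function $\Phi$ has a non-decreasing convex minorant that satisfies \eqref{old}.
\end{enumerate}
In particular, \eqref{new} is equivalent to \eqref{old} when $\Phi$ is non-decreasing and convex.
\end{proposition}

\begin{proof}
Let $\varphi(t)=\inf_{t\le s<\infty}\Phi(s)/s$. For $y\ge1$, the inequality $k(\tau)\le y$ means that $\tau\le\tau(y):=\inf_{y<t<\infty}\Phi(t)/(t-y)$. Hence \eqref{cake} gives
\[
\int_1^\infty\frac{d\tau}{\tau k^\alpha(\tau)}=\alpha\int_1^\infty\log^+\tau(y)\,\frac{dy}{y^{n'}} .
\]
Since $\varphi(y)\le\tau(y)\le2\varphi(2y)$, (a) and (b) are equivalent.

Assume (a). The function $\Psi(t)=\sup_{\tau>0}\tau\,(t-k(\tau))^+$ is non-decreasing and convex, $\Psi\le\Phi$, and $k_\Psi\le k$. So $\Psi$ satisfies (a), hence \eqref{new}, hence \eqref{old}.

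Conversely, let $\Psi$ be a minorant as in (c). We may assume $\Psi(1)<\infty$, since otherwise $\varphi\equiv\infty$. The slope $(\Psi(t)-\Psi(1))/(t-1)$ is non-decreasing, so $\Psi(t)\le\Psi(1)+2t\varphi(t)$ for $t\ge2$. This gives (b).
\end{proof}

\section{The main lemmas}

We first bound $I$ from below. Here $x_0=0$.

\begin{lemma}\label{low}
{\rm(a)} If the mean of $\Phi(Q)$ over $\B^n$ is at most $M$, then $I(r,1)\ge L_\Phi(r,M)-1$ for $0<r<1$.

{\rm(b)} Let $0<\rho\le1$. If the mean of $\max(Q,1)$ over $B(0,t)$ is at most $\oG(t^n)$ for all $t<\rho$, then $I(r,\rho)\ge L_G(r)-\log(1/\rho)-1$ for $0<r<\rho$.
\end{lemma}

\begin{proof}
(a) Let $\psi(t)$ be the mean of $\Phi(Q)$ over the sphere $|x|=t$, so that $n\int_0^1\psi(t)t^{n-1}dt\le M$. By \eqref{young} with $\tau=M/t^n$ we have $q(t)\le k(M/t^n)+t^n\psi(t)/M$. The function $y^{-\alpha}$ is decreasing and $\alpha$-Lipschitz on $[1,\infty)$. Therefore
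\[
q^{-\alpha}(t)\ge k^{-\alpha}(M/t^n)-\alpha t^n\psi(t)/M .
\]
Integrate against $dt/t$. The last term contributes at most $\alpha/n\le1$.

(b) If $G$ is not integrable, then $L_G=0$ and there is nothing to prove. Otherwise the mean $v(t)\ge1$ of $\max(Q,1)$ over $B(0,t)$ is locally absolutely continuous, and $q=v+tv'/n$ a.e. By convexity of $y^{-\alpha}$,
\[
q^{-\alpha}\ge v^{-\alpha}-\alpha v^{-\alpha-1}(q-v)=v^{-\alpha}+\frac tn\,(v^{-\alpha})' .
\]
As $0<v^{-\alpha}\le1$, we obtain $I(r,\rho)\ge\int_r^\rho v^{-\alpha}\,dt/t-1/n$. It remains to use $v(t)\le\oG(t^n)$ and $\oG\ge1$.
\end{proof}

The next two lemmas show that these bounds are attained up to absolute additive constants.

\begin{lemma}\label{profile}
For every step function $G$ there is a bounded non-increasing $p:(0,1)\to[1,\infty)$ such that, for all $s,r\in(0,1)$,
\begin{equation}\label{major}
\int_0^sp\le\int_0^sG,\qquad\int_r^1\frac{dt}{t\,p^\alpha(t^n)}\le L_G(r)+\frac4{n'} .
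\end{equation}
\end{lemma}

\begin{proof}
Extend $G$ by $1$ to $[1,\infty)$. For $\sigma>0$ write $v=\oG(\sigma)$ and $u=1-G(\sigma)/v$. Then $v$ is non-increasing, $v\ge G\ge1$, $0\le u<1$ and $\sigma v'=-uv$ a.e. The substitution $s=\sigma/v$ is an increasing locally bi-Lipschitz bijection of $(0,\infty)$, with $ds/d\sigma=(1+u)/v$ and $s\le\sigma$. Define
\[
p(s)=\frac v{1+u}=\frac{v^2}{2v-G(\sigma)} .
\]
Then $1\le G(\sigma)\le p(s)\le v$. In the region $v\ge G>0$ the expression $v^2/(2v-G)$ is non-decreasing in each variable, so $p$ is non-increasing. Since $p\,ds=d\sigma$,
\[
\int_0^sp=\sigma=s\,\oG(\sigma)\le s\,\oG(s),
\]
which is the first inequality.

Let $\sigma_1\ge1$ correspond to $s=1$. We have $ds/s=(1+u)\,d\sigma/\sigma$ and $(1+u)^{1+\alpha}\le1+3u$. Hence, for $0<\varepsilon<1$,
\[
\int_\varepsilon^1\frac{ds}{s\,p^\alpha}\le\int_\varepsilon^1\frac{d\sigma}{\sigma v^\alpha}+\int_1^{\sigma_1}\frac{d\sigma}{\sigma v^\alpha}+3\int_\varepsilon^{\sigma_1}\frac{-v'\,d\sigma}{v^{1+\alpha}} .
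\]
On $(1,\sigma_1)$ we have $v\ge\sigma$, so the second integral on the right is at most $1/\alpha$. The third is also at most $1/\alpha$. Take $\varepsilon=r^n$ and divide by $n$.
\end{proof}

\begin{lemma}\label{choice}
Let $\Phi(1)=0$, $M>0$ and $0<r<1$. There is a step function $G$ with
\[
\int_0^1\Phi(G(s))\,ds\le M,\qquad L_G(r)\le L_\Phi(r,M)+2 .
\]
\end{lemma}

\begin{proof}
For a finite set $T\subset\{t\ge1:\Phi(t)<\infty\}$ containing $1$, let $k_T(\tau)=\max_{t\in T}(t-\Phi(t)/\tau)$. Using a countable dense subset of the graph of $\Phi$, we find an increasing sequence of such sets along which $k_T\uparrow k$. By dominated convergence we can fix $T$ so that replacing $k$ by $k_T$ increases $L_\Phi(r,M)$ by at most $2/n$.

The greatest convex minorant of $\Phi|_T$ is piecewise linear. It agrees with $\Phi$ at its nodes $1=t_0<\dots<t_N$ and has slopes $0\le\tau_1<\dots<\tau_N$. The maximum defining $k_T$ is attained at a node. Thus $k_T\le t_N$, and
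\begin{equation}\label{node}
k_T(\tau)\le t_{j-1}\quad\text{whenever }\tau\le\tau_j .
\end{equation}
Put
\[
s_j=\min\Big\{1,\frac M{\tau_jt_{j-1}t_j}\Big\},\qquad G=1+\sum_{j=1}^N(t_j-t_{j-1})\chi_{(0,s_j)},
\]
with $s_j=1$ if $\tau_j=0$. The $s_j$ are non-increasing, so the values of $G$ are nodes, and
\[
\int_0^1\Phi(G)\,ds=\sum_j\tau_j(t_j-t_{j-1})s_j\le M\sum_j\Big(\frac1{t_{j-1}}-\frac1{t_j}\Big)\le M .
\]

We claim that, for $y\ge1$ and $0<s<1$,
\begin{equation}\label{claim}
k_T(M/s)>y\quad\Longrightarrow\quad\oG(s/y^2)>y .
\end{equation}
Indeed, $y\in[t_{j-1},t_j)$ for some $j$, and $\tau_js<M$ by \eqref{node}. If $s/y^2\le s_j$, then $\oG(s/y^2)\ge t_j>y$. Otherwise $s_j<1$, and
\[
\oG(s/y^2)\ge\frac{t_js_jy^2}s=\frac{My^2}{\tau_jt_{j-1}s}>\frac{y^2}{t_{j-1}}\ge y .
\]
By \eqref{claim}, with $J=(r^n,1)$,
\[
\ell\{s\in J:\oG(s)\le y\}\le\ell\{s\in J:k_T(M/s)\le y\}+2\log y .
\]
Now apply \eqref{cake}. Since $2\alpha\int_1^\infty y^{-n'}\log y\,dy=2(n-1)$, we get $L_G(r)\le L_\Phi(r,M)+2/n+2(n-1)/n$.
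\end{proof}

\section{Sufficient conditions for equicontinuity}

Let $D$ be a domain in $\Rb$, $M>0$, $0<\Delta\le1$, and $d\mu=(1+|x|^2)^{-n}dm$. As in \cite{RS2}, the class $\fR^\Phi_{M,\Delta}$ consists of the homeomorphisms $f$ of $D$ with $h(\Rb\setminus f(D))\ge\Delta$ that are ring $Q$-homeomorphisms for some $Q=Q_f$ satisfying
\begin{equation}\label{class}
\int_D\Phi(Q)\,d\mu\le M .
\end{equation}
Its subclass $S^\Phi_{M,\Delta}$ consists of those $f\in W^{1,n}_{loc}$ for which $K_I(\cdot,f)$ is locally integrable and \eqref{class} holds with $Q=K_I(\cdot,f)$. For a compact set $E\ne\Rb$ of positive capacity, $\fF^\Phi_{M,E}$ is the class of open discrete ring $Q$-mappings $D\to\Rb\setminus E$ with $Q=Q_f$ subject to \eqref{class}.

\begin{theorem}\label{suff}
For every $x_0\in D\cap\R^n$ there are $C,\rho>0$ such that
\[
h(f(x),f(x_0))\le C\,W_\Phi(|x-x_0|),\qquad0<|x-x_0|<\rho,
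\]
for all $f\in\fR^\Phi_{M,\Delta}\cup\fF^\Phi_{M,E}$. If \eqref{new} holds, both classes are equicontinuous and normal in $D$.
\end{theorem}

\begin{proof}
Choose $\rho<1$ with $B=B(x_0,\rho)\subset D$. By \eqref{class}, the mean of $\Phi(Q)$ over $B$ is at most $M_1=M(1+(|x_0|+1)^2)^n/|B|$. After rescaling, Lemma \ref{low}(a) gives $I(r,\rho)\ge L_\Phi(r/\rho,M_1)-1$. The estimate now follows from \eqref{shift} and Propositions \ref{dist} and \ref{branch}. The inversion preserves $h$ and $\mu$, so the point $\infty$ reduces to the origin. Proposition \ref{equiv} gives the last assertion.
\end{proof}

For $D=\B^n$, define $\fR^G_\Delta$ and $S^G_\Delta$ in the same way, replacing \eqref{class} by the {\bf restriction in measure}
\begin{equation}\label{classG}
|\{x\in\B^n:Q(x)>t\}|\le\Omega_n\,|\{s\in(0,1):G(s)>t\}|\qquad\forall\,t\ge1 .
\end{equation}

\begin{theorem}\label{suffG}
Let $f\in\fR^G_\Delta$, $x_0\in\B^n$ and $0<|x-x_0|<\rho=1-|x_0|$. Then
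\[
h(f(x),f(x_0))\le\frac{e\,a_n}{\Delta\rho}\,e^{-L_G(|x-x_0|)} .
\]
\end{theorem}

\begin{proof}
By \eqref{classG}, the mean of $\max(Q,1)$ over any set of measure $\Omega_ns$ is at most $\oG(s)$. Apply Lemma \ref{low}(b) in $B(x_0,\rho)$, and then Proposition \ref{dist}.
\end{proof}

\section{Mappings with a prescribed distribution of the dilatation}

Let $U\subset\R^n$ be open. We call $g:\R^n\to\R^n$ {\bf elementary in $U$} if
\begin{itemize}
\item $g$ is a sense-preserving bi-Lipschitz homeomorphism, equal to the identity off $U$;
\item $U$ is, up to a null set, the union of finitely many disjoint open sets $U_i$, called {\bf cells}, on each of which $g'$ is constant.
\end{itemize}
Cells need not be connected. If $g_i$ is elementary in the cell $U_i$, then $g_i(U_i)=U_i$. Hence $g\circ g_1\circ\dots\circ g_N$ is elementary in $U$, and its derivative a.e.\ on $U_i$ is $g'|_{U_i}\,g_i'$. We call this operation {\bf refinement}. The {\bf law} of a function on a set of finite positive measure is the image of normalized Lebesgue measure under that function.

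The aim of this section is the following statement.

\begin{lemma}\label{main}
Let $G$ be a step function and let $0<|x_1|<1$. There is a mapping $f$, elementary in $\B^n$, such that $K_I(\cdot,f)$ has on $\B^n$ the same law as $G$ on $(0,1)$, and
\[
f(0)=0,\qquad|f(x_1)|\ge e^{-4}e^{-L_G(|x_1|)} .
\]
\end{lemma}

\begin{remark}
The building block below is the pyramid construction from the calculus of variations, see \cite{Ce} and \cite{Fr}, iterated as in the theory of laminates. Oscillating mappings with two values of a dilatation were used in \cite[Section 8]{RSS} to show that lower semicontinuity requires convexity.
\end{remark}

\begin{lemma}\label{pyr}
Let $\xi_0,\dots,\xi_N\in\R^n$ be distinct vectors whose convex hull contains $0$ in its interior, and let $1+\xi_i\cdot e_1>0$ for all $i$. For every open $U$ there is $g$, elementary in $U$, with cells $U_i$ on which $g'=\mathrm{Id}+e_1\otimes\xi_i$. If $U$ is bounded, then $\sum_i|U_i|\xi_i=0$.
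\end{lemma}

\begin{proof}
The function $u_0(x)=\max\{0,\min_i(1+\xi_i\cdot x)\}$ is positive exactly on a bounded open polytope $P$. By Vitali's theorem, $U$ is, up to a null set, a disjoint union of sets $z_j+r_jP$ with $r_j\le1$. Put
\[
u(x)=\sum_jr_ju_0\big((x-z_j)/r_j\big),\qquad g(x)=x+u(x)e_1 .
\]
The function $u$ is Lipschitz and vanishes off $U$. Also $\nabla u=\xi_i$ on open sets $U_i$ that fill $U$ up to a null set. The mapping $g$ changes only the first coordinate, and $1+\partial_1u$ is bounded below by a positive constant. So $g$ is a sense-preserving bi-Lipschitz homeomorphism. For bounded $U$ we have $\int_U\nabla u\,dm=0$.
\end{proof}

\begin{lemma}\label{raise}
Let $A$ be an invertible matrix, $K=K_I(A)$, and let $U$ be open.

{\rm(a)} If $K\le b<\infty$, there is $g$, elementary in $U$, with $K_I(Ag')=b$ a.e.\ in $U$.

{\rm(b)} Let $U$ be bounded and non-empty, $1\le a<K<b<\infty$ and $\theta>(K-a)/(b-a)$. There is $g$, elementary in $U$, such that $K_I(Ag')<b$ a.e.\ in $U$ and
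\[
|\{x\in U:K_I(Ag'(x))>a\}|<\theta|U| .
\]
\end{lemma}

\begin{proof}
(a) We may assume $K<b$. Fix $e\in\{\pm e_1,\dots,\pm e_n\}$, and consider $A_t=A(\mathrm{Id}+t\,e_1\otimes e)$ on the interval of those $t\ge0$ for which $1+te\cdot e_1>0$. On $e^\perp$ the map $A_t$ agrees with $A$. At the right end of the interval, either $\det A_t\to0$ or $\|A_t\|\to\infty$. In both cases the ratio of the extreme singular values tends to infinity, and hence so does $K_I(A_t)$. Thus $K_I(A_{t(e)})=b$ for some $t(e)>0$ in this interval. Apply Lemma \ref{pyr} to the $2n$ vectors $t(e)e$.

(b) By the singular value decomposition and an orthogonal change of variable, we may assume that $A=\diag(\lambda_1,\dots,\lambda_{n-1},1)$ with all $\lambda_i\ge1$. Then $K=\lambda_1\cdots\lambda_{n-1}$. We use induction on the number of $\lambda_i$ exceeding $1$. There is at least one, say $\lambda_1$.

Put $a_1=\max\{a,K/\lambda_1\}<K$, and take $b_1\in(K,b)$. Apply Lemma \ref{pyr} to the vectors
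\[
\xi_0=\Big(\frac{a_1}K-1\Big)e_1\qquad\text{and}\qquad\Big(\frac{b_1}K-1\Big)e_1\pm\delta e_j,\quad j=2,\dots,n .
\]
On the cell $U_0$, the matrix $Ag'$ equals $A_0=\diag(\lambda_1a_1/K,\lambda_2,\dots,\lambda_{n-1},1)$. Its first entry is at least $1$, so $K_I(A_0)=a_1$. On the other cells $K_I(Ag')\to b_1$ as $\delta\to0$. Fix $\delta>0$ so small that $K_I(Ag')<b$ there. The first coordinate of the identity $\sum|U_i|\xi_i=0$ gives
\[
\frac{|U_0|}{|U|}=\frac{b_1-K}{b_1-a_1} .
\]

If $a_1=a$, we are done once $b_1$ is close to $b$, because $(b-K)/(b-a)>1-\theta$. This case includes the base of the induction. If $a_1>a$, then the first entry of $A_0$ is $1$, and we refine $g$ on $U_0$ by the induction hypothesis. This gives $K_I\le a$ on a proportion of $U_0$ larger than any prescribed number below $(b-a_1)/(b-a)$. Since
\[
\frac{b-K}{b-a_1}\cdot\frac{b-a_1}{b-a}=\frac{b-K}{b-a}>1-\theta,
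\]
the assertion again follows when $b_1$ is close to $b$.
\end{proof}

\begin{lemma}\label{law}
Let $\nu$ be a finitely supported probability measure on $[1,\infty)$ with mean $\bar\nu$, and let $U$ be a non-empty bounded open set. If $K_I(A)<\bar\nu$ or $K_I(A)=1$, there is $g$, elementary in $U$, such that $K_I(Ag')$ has law $\nu$ on $U$.
\end{lemma}

\begin{proof}
If $\bar\nu=1$, take $g=\mathrm{id}$. So let $K=K_I(A)<\bar\nu$. The probability measures on $\operatorname{supp}\nu$ with mean $\bar\nu$ form a polytope whose vertices have at most two atoms. Write $\nu$ as a convex combination of vertices, and cut $U$ by parallel hyperplanes into open parts of proportional volumes. This reduces the lemma to measures with one or two atoms. For one atom it is Lemma \ref{raise}(a).

Let $\nu=(1-\theta)\delta_a+\theta\delta_b$ with $a<b$ and $0<\theta<1$. There is an elementary $g$ with $K_I(Ag')<b$ a.e.\ for which the union $V$ of the cells where $K_I(Ag')>a$ has measure less than $\theta|U|$. Indeed, take $g=\mathrm{id}$ if $K\le a$, and use Lemma \ref{raise}(b) otherwise. Choose a half-space $H$ with $|V\cup(U\cap H)|=\theta|U|$, and cut the cells by $\partial H$. Now refine by Lemma \ref{raise}(a), raising the dilatation to $b$ on the cells in $V\cup H$ and to $a$ on the others.
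\end{proof}

\begin{proof}[Proof of Lemma \ref{main}]
\emph{Step 1: a radial mapping.} Let $r=|x_1|$, and let $p$ be given by Lemma \ref{profile}. As $p$ is monotone and $4/n'<4$, we can choose a continuous $\kappa:[0,\infty)\to[1,\infty)$ and $\delta>0$ with these properties: $\kappa=1$ near $0$ and in a neighbourhood of $[1,\infty)$; $\kappa(t)\le p(t^n)$ on $(0,1)$; and $\kappa_\delta=\max\{1,\kappa-\delta\}$ satisfies
\[
\int_r^1\frac{dt}{t\,\kappa_\delta^\alpha(t)}<L_G(r)+4 .
\]
Define
\[
F(x)=\frac x{|x|}\exp\Big\{-\int_{|x|}^1\frac{dt}{t\,\kappa_\delta^\alpha(t)}\Big\},\qquad F(0)=0 .
\]
This is a $C^1$ diffeomorphism of $\R^n$, linear near $0$ and equal to the identity off a compact subset of $\B^n$. Its tangential stretching is $\kappa_\delta^\alpha$ times its radial stretching, so $K_I(x,F)=\kappa_\delta(|x|)$. Also $|F(x_1)|>e^{-4-L_G(r)}$.

\emph{Step 2: interpolation.} Let $F_\eta$ be the piecewise affine interpolant of $F$ on the standard triangulation of $\R^n$ with vertices $\eta\mathbb Z^n$. Since $F'$ is uniformly continuous, $F_\eta\to F$ and $F_\eta'\to F'$ in $L^\infty$ as $\eta\to0$. Since $F$ is bi-Lipschitz, for small $\eta$ the mapping $F_\eta$ is elementary in $\B^n$, with $F_\eta(0)=0$ and $|F_\eta(x_1)|>e^{-4-L_G(r)}$.

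Let $V_1,\dots,V_J$ be the non-empty intersections of the open simplices with $\B^n\setminus\{x_1\}$. None of them contains $0$. Let $A_j$ be the derivative of $F_\eta$ on $V_j$, and let $y_j$ be the mean of $p(|x|^n)$ over $V_j$. For small $\eta$,
\begin{equation}\label{slack}
K_I(A_j)=1\quad\text{or}\quad K_I(A_j)<y_j .
\end{equation}
Indeed, if $\kappa_\delta(|x|)=1$ on the whole simplex, then $F$ is a dilation there and $F_\eta=F$. Otherwise the simplex contains a point $z$ with $K_I(z,F)=\kappa(|z|)-\delta$. By uniform continuity, for small $\eta$ the number $K_I(A_j)$ is then less than the minimum of $\kappa(|x|)$ over the simplex, which is at most $y_j$.

\emph{Step 3: distributing the values of $G$.} Let $w_j=|V_j|/\Omega_n$, and let $\nu$ be the law of $G$. We claim that there are probability measures $\nu_j$ with
\begin{equation}\label{couple}
\sum_jw_j\nu_j=\nu,\qquad\bar\nu_j\ge y_j\quad\text{for all }j .
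\end{equation}
This is a finite case of the theorems of Hardy--Littlewood--P\'olya and Strassen \cite{St}; we include the proof. The vectors $(w_j\bar\nu_j)_j$ arising from decompositions $\sum w_j\nu_j=\nu$ form a compact convex set. If \eqref{couple} were impossible, separation would give numbers $c_j\ge0$ with
\begin{equation}\label{sep}
\sum_jc_jw_jy_j>\sum_jc_jw_j\bar\nu_j
\end{equation}
for every such decomposition. Renumber so that $c_1\ge c_2\ge\cdots$. Cut $(0,1)$ into consecutive intervals of lengths $w_1,w_2,\dots$, and let $\nu_j$ be the law of $G$ on the $j$-th interval. Since $p$ is non-increasing, \eqref{major} gives, for every $i$,
\[
\sum_{j\le i}w_jy_j\le\int_0^{w_1+\dots+w_i}p\ \le\int_0^{w_1+\dots+w_i}G=\sum_{j\le i}w_j\bar\nu_j .
\]
Summation by parts contradicts \eqref{sep}.

\emph{Step 4: refinement.} By \eqref{slack} and \eqref{couple}, Lemma \ref{law} applies to each triple $A_j,\nu_j,V_j$. The resulting refinement $f$ of $F_\eta$ agrees with $F_\eta$ at $0$ and $x_1$, and its inner dilatation has law $\sum w_j\nu_j=\nu$.
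\end{proof}

\section{Necessary conditions for equicontinuity}

\begin{theorem}\label{nec}
Suppose that $\Rb\setminus D$ contains at least two points, that $0<\Delta\le1$, and that
\begin{equation}\label{adm}
M>\mu(D)\inf_{1\le t<\infty}\Phi(t).
\end{equation}
Then for every $x_0\in D\cap\R^n$ there are $c,C,\rho>0$ such that, for $0<r=|x-x_0|<\rho$,
\[
c\,W_\Phi(r)\le\sup_{f\in S^\Phi_{M,\Delta}}h(f(x),f(x_0))\le\sup_{f\in\fR^\Phi_{M,\Delta}}h(f(x),f(x_0))\le C\,W_\Phi(r) .
\]
If $D$ is bounded, the same two-sided estimate holds for $\fF^\Phi_{M,E}$.
\end{theorem}

\begin{remark}
If the strict inequality \eqref{adm} is reversed, $S^\Phi_{M,\Delta}$ is empty. The mappings in the proof have bounded dilatation, so the lower estimate does not use the convention $\Phi(\infty)=\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{nec}]
The upper estimates are Theorem \ref{suff}. Choose $t_0\in[1,\infty)$ with $M_0=M-\Phi(t_0)\mu(D)>0$, and $\rho<1$ with $B=B(x_0,\rho)\subset D$. Let $\Psi=0$ on $[0,1]$ and $\Psi=\Phi$ on $(1,\infty]$, so that $k_\Psi=k_\Phi$.

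Apply Lemma \ref{choice} to $\Psi$, $M_0/|B|$ and $r/\rho$. Then apply Lemma \ref{main}, and conjugate by the similarity $z\mapsto x_0+\rho z$. We obtain $f_1$, elementary in $B$, such that $f_1(x_0)=x_0$,
\[
\int_B\Psi(K_I(\cdot,f_1))\,dm\le M_0,\qquad|f_1(x)-x_0|\ge\rho\,e^{-6}e^{-L_\Phi(r/\rho,\,M_0/|B|)} .
\]
By \eqref{shift}, the last quantity is at least $c_1W_\Phi(r)$, with $c_1>0$ independent of $x$.

Regard $f_1$ as elementary in $D\cap\R^n$, and remove the points $x_0$ and $x$ from its cells. On the cells where $K_I=1$, raise the dilatation to $t_0$ by Lemma \ref{raise}(a). The new mapping $f_2$ has the same values at $x_0$ and $x$. Since $d\mu\le dm$,
\[
\int_D\Phi(K_I(\cdot,f_2))\,d\mu\le M_0+\Phi(t_0)\mu(D)=M .
\]
With $f_2(\infty)=\infty$, this is a quasiconformal mapping of $\Rb$, and $f_2(D)=D$.

Fix a M\"obius transformation $T$ that takes two points of $\Rb\setminus D$ to $0$ and $\infty$. Then $T\circ f_2\in S^\Phi_{M,\Delta}$. The transformation $T$ is bi-Lipschitz in the metric $h$, and $h(y,x_0)\ge c(x_0)\min\{1,|y-x_0|\}$. The lower estimate follows. If $D$ is bounded, we can instead choose $T$ with $T(D)\cap E=\emptyset$, and then $T\circ f_2\in\fF^\Phi_{M,E}$.
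\end{proof}

Combining this with Proposition \ref{equiv}, and using the inversion at $\infty$, we obtain the criterion.

\begin{corollary}\label{crit}
Under the hypotheses of Theorem \ref{nec}, the following are equivalent:
\begin{enumerate}
\item[(a)] $\fR^\Phi_{M,\Delta}$ is equicontinuous and normal in $D$;
\item[(b)] $S^\Phi_{M,\Delta}$ is equicontinuous at one point of $D$;
\item[(c)] $\Phi$ satisfies \eqref{new};
\item[(d)] on $[1,\infty)$, $\Phi$ has a non-decreasing convex minorant satisfying \eqref{old}.
\end{enumerate}
For bounded $D$, they are also equivalent to the equicontinuity of $\fF^\Phi_{M,E}$.
\end{corollary}

In the ball the estimates are uniform in all the data.

\begin{theorem}\label{ball}
Let $0<\Delta\le1$ and $0<|x|<1$. Suppose that either
\begin{enumerate}
\item[(a)] $\mathcal C$ is $S^G_\Delta$ or $\fR^G_\Delta$, and $L=L_G(|x|)$; or
\item[(b)] $\Phi(1)=0$, $\mathcal C$ is one of the two analogous classes in $\B^n$ defined by $\int_{\B^n}\Phi(Q)\,dm\le\Omega_nM$, and $L=L_\Phi(|x|,M)$.
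\end{enumerate}
Then
\[
e^{-7}\min\Big\{1,\frac{e^{-L}}\Delta\Big\}\le\sup_{f\in\mathcal C}h(f(x),f(0))\le e\,a_n\min\Big\{1,\frac{e^{-L}}\Delta\Big\} .
\]
\end{theorem}

\begin{proof}
The upper estimate follows from $h\le1$ together with Theorem \ref{suffG} in case (a), and with Lemma \ref{low}(a) and Proposition \ref{dist} in case (b).

For the lower estimate in case (a), take step functions $G_i\le G$ increasing to $G$ a.e. Then $L_{G_i}(|x|)\to L$. In case (b), take the step function from Lemma \ref{choice}. In both cases Lemma \ref{main} gives a bi-Lipschitz $f$ of $\B^n$ onto itself that satisfies the constraint, with $f(0)=0$ and $|f(x)|\ge e^{-6-L}$. The mapping $f/\Delta$ omits the points $\pm e_1/\Delta$, whose chordal distance is $2\Delta/(1+\Delta^2)\ge\Delta$. So $f/\Delta\in\mathcal C$. Finally, $h(y,0)\ge\min\{1,|y|\}/\sqrt2$.
\end{proof}

Theorems \ref{suffG} and \ref{ball} settle every constraint in $\B^n$ that depends only on the distribution of $Q$ and is preserved when $Q$ decreases.

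\begin{corollary}\label{meas}
Let $\mathcal G$ be any non-empty set of non-increasing functions $(0,1)\to[1,\infty]$. Each of the families $\bigcup_{G\in\mathcal G}\fR^G_\Delta$ and $\bigcup_{G\in\mathcal G}S^G_\Delta$ is equicontinuous in $\B^n$ if and only if
\[
\lim_{\varepsilon\to0}\ \inf_{G\in\mathcal G}\ \int_\varepsilon^1\Big(\frac1s\int_0^sG\Big)^{-\frac1{n-1}}\frac{ds}s=\infty .
\]
\end{corollary}

We conclude by comparing the results with those of \cite{RS2}.

\begin{remark}\label{ex1}
Let $\Phi$ be non-decreasing, with $\Phi(t)\ge ct^{1+\varepsilon}$ for large $t$ and some $c,\varepsilon>0$. Then $\Phi(s)/s\ge c'\Phi(t)^{\varepsilon/(1+\varepsilon)}$ for $s\ge t$ and large $t$. So \eqref{new} is equivalent to \eqref{old}, and the criterion of \cite{RS2} holds for such $\Phi$ without convexity.

This fails for $\varepsilon=0$. Put $t_1=1$ and $t_{j+1}=2e^{t_j}$. Let $\Phi$ be the piecewise linear function determined by the values $\Phi(0)=0$, $\Phi(t_j)=t_j$ and $\Phi(2t_j)=e^{t_j}$. It is continuous and strictly increasing, and $\Phi(t)\ge t$. Each interval $(2t_j,3t_j)$ contributes at least $1/9$ to the integral in \eqref{old}, so \eqref{old} holds in every dimension. But $\inf_{s\ge t}\Phi(s)/s=1$ for all $t\ge1$. By Corollary \ref{crit}, the classes are equicontinuous at no point. Thus convexity cannot simply be deleted from \cite[Theorem 4.1]{RS2} or from its version for open discrete mappings.
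\end{remark}

\begin{remark}\label{ex2}
For $\Phi(t)=\exp(\lambda t^\alpha)$ with $\lambda>0$, one has $k^\alpha(\tau)=\lambda^{-1}\log\tau+O(\log\log\tau)$. Hence $W_\Phi(r)$ is comparable to $(\log(1/r))^{-\lambda/n}$, which is the modulus of \cite{OZ} and \cite{CH}.

In general, $k$ cannot be replaced by $\Phi^{-1}$, as in the estimate of \cite{RS2}, without loss. Let $n=2$ and $\Phi(t)=\exp(e^t)$, and write $y=\log\tau$, so that $\Phi^{-1}(\tau)=\log y$. For large $\tau$ the supremum in \eqref{k} is attained where $t+e^t=y$. Then $k(\tau)\le t=\log(y-t)\le\log y-t/y$, and so
\[
\frac1{k(\tau)}-\frac1{\Phi^{-1}(\tau)}\ge\frac1{y\log y} .
\]
For this convex $\Phi$, the true modulus is therefore smaller than the bound of \cite{RS2} by a factor of order at least $(\log\log(1/r))^{1/2}$.
\end{remark}

\begin{remark}
The outer dilatation satisfies $K_I\le K_O^{n-1}$, so our upper estimates also apply to constraints on $K_O$. For $n=2$ the two dilatations coincide. For $n\ge3$ we do not claim that the resulting conditions on $K_O$ are necessary.
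\end{remark}

\begin{thebibliography}{MRSY}

\bibitem[CH]{CH} D. Campbell and S. Hencl, A note on mappings of finite distortion: examples for the sharp modulus of continuity, Ann. Acad. Sci. Fenn. Math. 36 (2011), 531--536.

\bibitem[Ce]{Ce} A. Cellina, On minima of a functional of the gradient: sufficient conditions, Nonlinear Anal. 20 (1993), 343--347.

\bibitem[Da]{Da} G. David, Solutions de l'\'equation de Beltrami avec $\|\mu\|_\infty=1$, Ann. Acad. Sci. Fenn. Ser. A I Math. 13 (1988), 25--70.

\bibitem[Fr]{Fr} G. Friesecke, A necessary and sufficient condition for nonattainment and formation of microstructure almost everywhere in scalar variational problems, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994), 437--471.

\bibitem[IM]{IM} T. Iwaniec and G. Martin, Geometric Function Theory and Non-linear Analysis, Clarendon Press, Oxford, 2001.

\bibitem[Lo]{Lo} T. V. Lomako, Theorem on closure and the criterion of compactness for the classes of solutions of the Beltrami equations, Ukrainian Math. J. 65 (2014), 1834--1844.

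\bibitem[MRSY]{MRSY} O. Martio, V. Ryazanov, U. Srebro and E. Yakubov, Moduli in Modern Mapping Theory, Springer, New York, 2009.

\bibitem[OZ]{OZ} J. Onninen and X. Zhong, A note on mappings of finite distortion: the sharp modulus of continuity, Michigan Math. J. 53 (2005), 329--335.

\bibitem[Ri]{Ri} S. Rickman, Quasiregular Mappings, Springer, Berlin, 1993.

\bibitem[Ry]{Ry} V. I. Ryazanov, Quasiconformal mappings with restrictions in measure, Ukrainian Math. J. 45 (1993).

\bibitem[RSS]{RSS} V. Ryazanov, R. Salimov and E. Sevost'yanov, Convergence and compactness of the Sobolev mappings, arXiv:1208.1687.

\bibitem[RS1]{RS1} V. Ryazanov and E. Sevost'yanov, Equicontinuous classes of ring $Q$-homeomorphisms, Siberian Math. J. 48 (2007), 1093--1105.

\bibitem[RS2]{RS2} V. Ryazanov and E. Sevost'yanov, Equicontinuity of mappings quasiconformal in the mean, Ann. Acad. Sci. Fenn. Math. 36 (2011), 231--244; arXiv:1003.1199.

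\bibitem[Se1]{Se1} E. A. Sevost'yanov, About space mappings with integral restrictions on the characteristics, St. Petersburg Math. J. 24 (2013), 99--115.

\bibitem[Se2]{Se2} E. Sevost'yanov, The Miniowitz and Vuorinen theorems for the mappings with non-bounded characteristics, arXiv:1211.5834.

\bibitem[Se3]{Se3} E. Sevost'yanov, On global behavior of mappings with integral constraints, Anal. Math. Phys. 12 (2022), no. 3; arXiv:2101.08859.

\bibitem[St]{St} V. Strassen, The existence of probability measures with given marginals, Ann. Math. Statist. 36 (1965), 423--439.

\bibitem[Vu]{Vu} M. Vuorinen, Conformal Geometry and Quasiregular Mappings, Lecture Notes in Math. 1319, Springer, Berlin, 1988.

\end{thebibliography}

\end{document}
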